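\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{SATZ}{Theorem}[section]
\newtheorem{HAUPTSATZ}[SATZ]{Main Theorem}
\newtheorem{LEMMA}[SATZ]{Lemma}
\newtheorem{DEF}[SATZ]{Definition}
\newtheorem{PROP}[SATZ]{Proposition}
\theoremstyle{definition}
\newtheorem{BEM}[SATZ]{Remark}
\newtheoremstyle{bare}{}{}{\normalfont}{}{\bfseries}{.}{.5em}{\thmnumber{#2}}
\theoremstyle{bare}
\newtheorem{PAR}[SATZ]{}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\tw}[1]{{}^{\downarrow\uparrow}#1}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\cor}{cor}
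\DeclareMathOperator{\lax}{lax}
\DeclareMathOperator{\oplax}{oplax}
\DeclareMathOperator{\cart}{cart}
\DeclareMathOperator{\bicart}{bicart}
\DeclareMathOperator{\Dia}{Dia}
\DeclareMathOperator{\hocolim}{hocolim}

\title{Derivator Grothendieck Contexts --- A Short Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

H\"ormann has shown that a fibered multiderivator with base change and projection formula, whose direct images preserve homotopy colimits, extends to diagrams of correspondences. A shorter proof is given. It rests on one proposition about a projector relative to an arbitrary functor of diagrams, proven by a retract argument. The oplax push-forwards, the left Kan extensions and the description of the fibers all follow from it. The refinement to a derivator Grothendieck context, including its lax extension, is proven as well.

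\tableofcontents

\section{Introduction}

Suppose that each object of a category $\mathcal{S}$ of spaces carries a derived category of sheaves, with functors $f^*, f_*, \otimes, \mathcal{HOM}$. If base change and the projection formula hold, the multicorrespondences
\[ (S_1,\dots,S_n) \xleftarrow{\ g\ } A \xrightarrow{\ f\ } T \]
act on these categories by $f_*(g_1^*- \otimes \cdots \otimes g_n^*-)$. If the functors $f_*$ also have right adjoints, the result is a six-functor-formalism with $f_!=f_*$, called a {\bf Grothendieck context}.

H\"ormann \cite{Hor16} carried out this construction for derivators. One then needs coherent diagrams of sheaves over a diagram of correspondences. The difficulty is that their transition morphisms $f_*g^*X_i \to X_j$ start from a right adjoint, and so are not morphisms of the given fibration. We give a shorter proof of his two main theorems.

\subsection*{Construction of derivator Grothendieck contexts}

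\begin{PAR}\label{SETTING}
As in \cite{Hor16}, let $\Dia$ be a diagram category closed under the formation of opposites and of the iterated twisted arrow categories. Let $\mathcal{S}$ be a (symmetric) opmulticategory with multipullbacks, and let $\DD \to \SSS^{\op}$ be a (symmetric) left and right fibered multiderivator over the pre-multiderivator represented by $\mathcal{S}^{\op}$.

For $g: A \to (S_1,\dots,S_n)$ we write $g_\bullet$ for the push-forward along $g^{\op}$. For a 1-ary $f$ we write $f^\bullet$ for the right adjoint of $f_\bullet$. Classically these are $g_1^*-\otimes\cdots\otimes g_n^*-$ and $f_*$. We assume throughout:
\begin{itemize}
\item[(H1)] For each 1-ary morphism $f$ of $\mathcal{S}$, the functor $f^\bullet$ commutes with homotopy colimits.
\item[(H2)] {\bf Multi-base-change} holds in $\DD(\cdot)$. That is, if $g', f'$ arise by multipullback of $g$ along $f: S_i' \to S_i$, then the exchange morphism $g_\bullet(-,\dots,f^\bullet-,\dots,-) \to f'^\bullet g'_\bullet(-,\dots,-)$ is invertible.
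\end{itemize}
We denote by $\mathcal{S}^{\cor,G}$ the 2-multicategory of multicorrespondences and all their morphisms. In $\mathcal{S}^{\cor}$ only the invertible 2-morphisms are kept.
\end{PAR}

\begin{HAUPTSATZ}[{\cite[6.2]{Hor16}}]\label{MAIN1}
There is a (symmetric) oplax left fibered multiderivator
\[ \EE \to \SSS^{\cor,G,\oplax} \]
with the following properties.
\begin{itemize}
\item[a)] $\EE(\cdot) \to \mathcal{S}^{\cor,G}$ is the 1-opfibration and 2-opfibration associated with $(g,f) \mapsto f^\bullet g_\bullet$.
\item[b)] There are canonical equivalences $\EE_S \cong \DD_S$ for $S \in \mathcal{S}$. All fibers $\EE_{J,S}$ over diagrams of correspondences are left and right derivators. They are stable if the fibers of $\DD$ over the objects of $\mathcal{S}$ are.
\end{itemize}
\end{HAUPTSATZ}

Part b) is slightly stronger than in \cite{Hor16}, where right Kan extensions in the fibers are obtained only in the stable case and for finite posets.

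\begin{HAUPTSATZ}[{\cite[6.3]{Hor16}}]\label{MAIN2}
Assume in addition that $\Dia$ is infinite and contains the finite posets, and that $\DD$ is infinite with stable, perfectly generated fibers. Then $\EE|_{\SSS^{\cor}} \to \SSS^{\cor}$ is a (symmetric) left and right fibered multiderivator. It extends to a (symmetric) lax right fibered multiderivator
\[ \EE' \to \SSS^{\cor,G,\lax}. \]
\end{HAUPTSATZ}

\subsection*{Earlier work and the present proof}

The categories $\EE(I)_S$ used here are H\"ormann's. They consist of coherent diagrams on the category $[I]$ of strings $a \to b \to c$ in $I$ which are Cartesian in $b$ and coCartesian in $c$. The formula for the projector onto these objects is also his \cite[7.5]{Hor16}, as are the computations in Lemma~\ref{OPFIB} and in Step~2 of Proposition~\ref{KEY} (cf.\ \cite[6.24, 7.4]{Hor16}). The proof is simplified in three places.
\begin{enumerate}
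\item In \cite[Section 7]{Hor16}, adjointness of the projector is reduced to an identity which is checked, in outline, by a long computation on strings of seven objects. We replace this by the one-line equation (\ref{RETRACT}), which also gives more.
\item In \cite[6.15, 6.21--6.23]{Hor16}, the Kan extensions require a separate descent argument in two stages. We observe that the formula for the projector makes sense relative to any functor $I \to J$, and that it is then already inverse to the restriction in question.
\item In \cite[6.17]{Hor16}, the projector is inserted into each oplax push-forward, so that its compatibility with composition is needed. We let oplax morphisms act without any projector on a larger category, and then localize.
\end{enumerate}
No result of \cite{Hor16} is used. In particular we verify the definition of a fibered multiderivator directly, without the axiomatic characterization \cite[4.2]{Hor16}.

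The sequel \cite{Hor17} treats the case $f_! \neq f_*$ by a longer construction with compactifications. In \cite{Hor17b} a change of index category is also deduced from projectors, in a different setting. Twisted arrows are used to dualize fibrations in \cite{BGN}. Proposition~\ref{KEY}, 2.\ is a cofibrancy statement in the spirit of \cite{GNPR}. The universal properties of $(\infty,2)$-categories of correspondences (see \cite{CLL} and its references) start from a functor to $\infty$-categories, which an abstract fibered multiderivator does not provide.

\section{Fibered multiderivators over pre-2-multiderivators}

We recall the definitions. Tuples $X_1,\dots,X_n$ are often abbreviated to $X$. All constructions below are compatible with permutations of the arguments, so the symmetric case needs no separate treatment.

\begin{PAR}
We use the following basic properties of $\DD$ from \cite{Hor15}. The value of $X \in \DD(K)$ at $k \in K$ is written $X(k)$. An unadorned $\Hom$ is taken in a fiber $\DD(K)_S$.
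\begin{itemize}
\item[(S1)] The functors $g_\bullet$ and $f^\bullet$ commute with all restrictions.\footnote{For $g_\bullet$ this is (FDer0 left). For $f^\bullet$ it suffices to consider evaluation at $k \in K$. This is restriction along the opfibration $k{\downarrow}K \to K$, covered by (FDer0 right), followed by evaluation at an initial object. The left adjoint of the latter is a restriction followed by a push-forward, and so commutes with $f_\bullet$.} By (Der2), multi-base-change therefore holds in every $\DD(K)$, and a 1-ary morphism is (co)Cartesian if and only if it is so point-wise.
\item[(S2)] For an opfibration $\gamma$, the formation of $\gamma_!$ commutes with pulling back $\gamma$ along any functor \cite[2.3.23]{Hor15}. In particular $\gamma_!$ is computed on the fibers of $\gamma$. The dual holds for fibrations. Hence $\gamma_!$ commutes with $g_\bullet$ in each slot, by (FDer5 left), and with $f^\bullet$, by (H1). Here $g$, $f$ and the other arguments are pulled back from the target of $\gamma$.
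\item[(S3)] Each fiber $\DD_{K,S}: K' \mapsto \DD(K \times K')_S$ is a derivator. Its Kan extensions are computed point-wise in $K$.
\end{itemize}
\end{PAR}

\begin{PAR}\label{PRE}
Let $\BB$ be $\SSS^{\cor,G,\oplax}$ or $\SSS^{\cor,G,\lax}$. Thus $\BB(I)$ consists of the pseudo-functors $I \to \mathcal{S}^{\cor,G}$, the oplax, resp.\ lax, transformations, and the modifications. We write $S_{bc}$ for the value of a pseudo-functor $S$ on an arrow $b \to c$. The {\bf structure 2-morphisms} of a transformation $\xi: (S_1,\dots,S_n) \to T$ have the direction
\[ \xi_c \circ S_{bc} \Rightarrow T_{bc} \circ \xi_b \quad \text{(oplax)}, \qquad\qquad T_{bc} \circ \xi_b \Rightarrow \xi_c \circ S_{bc} \quad \text{(lax)}. \]
In $\SSS^{\cor}$ all of these, and all modifications, are invertible.

A general {\bf (op)lax pre-2-multiderivator} $\EE$ \cite[2.1]{Hor16} consists of 2-multicategories $\EE(I)$, strictly functorial restrictions $\alpha^*$, and the following data for natural transformations $\mu: \alpha \Rightarrow \beta$:
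\begin{enumerate}
\item for each object $X$, a 1-morphism $X(\mu): \alpha^*X \to \beta^*X$;
\item 2-isomorphisms $X(\mu') \circ X(\mu) \cong X(\mu'\mu)$ and $X(\id) \cong \id$;
\item for each 1-morphism $\phi: X \to Y$, a 2-morphism between $\beta^*\phi \circ X(\mu)$ and $Y(\mu) \circ \alpha^*\phi$, directed as above.
\end{enumerate}
These data commute strictly with restriction and satisfy coherence equations between 2-morphisms.

We call a strict morphism $\EE \to \BB$ {\bf locally discrete} if every 2-morphism of $\BB(I)$ has exactly one lift starting at a given lift of its source. In this case invertibility of 2-morphisms, and equality of parallel ones, can be tested in $\BB$.
\end{PAR}

\begin{PAR}\label{DEFFIB}
The objects of $\Dia^{\cor}(\BB^{2-\op})$ are the pairs $(I,S)$ with $S \in \BB(I)$. A 1-morphism $\bx = (B,\alpha,\beta,\xi)$ from $(I_1,S_1),\dots,(I_n,S_n)$ to $(J,T)$ consists of a fibration $\alpha: B \to \prod I_k$, an opfibration $\beta: B \to J$, and a 1-morphism $\xi: \alpha^*S \to \beta^*T$ in $\BB(B)$. Composition is by fiber product of diagrams.

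A 2-morphism $\bx \Rightarrow \bx'$ is represented by a functor $\gamma: B \to B'$, natural transformations $\nu: \alpha \Rightarrow \alpha'\gamma$ and $\mu: \beta'\gamma \Rightarrow \beta$, and a 2-morphism $\Xi: T(\mu) \circ \gamma^*\xi' \circ S(\nu) \Rightarrow \xi$ in $\BB(B)$. Representatives connected by a transformation $\gamma \Rightarrow \gamma'$ compatible with these data are identified.

The same construction applies to $\EE$. The lifts of $\bx$ with sources $X$ and target $Y$ form the set
\[ \Hom_{\bx}(X;Y) = \Hom_{\EE(B),\xi}(\alpha^*X;\beta^*Y). \]
By definition \cite[4.1]{Hor16}, a strict morphism $\EE \to \BB$ is an {\bf oplax left} (resp.\ {\bf lax right}) {\bf fibered multiderivator} if $\EE$ and $\BB$ satisfy (Der1) and (Der2), and
\begin{equation}\label{DIACOR}
\Dia^{\cor}(\EE^{2-\op}) \to \Dia^{\cor}(\BB^{2-\op})
\end{equation}
is a 1-opfibration (resp.\ 1-fibration) and a 2-fibration with 1-categorical fibers. Here (Der1) says that finite coproducts of diagrams go to products. (Der2) says that the underlying diagram functor detects equivalences and 2-isomorphisms. Both are clear for $\BB$.
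\end{PAR}

\begin{LEMMA}\label{CRITERION}
If $\EE \to \BB$ is locally discrete, then (\ref{DIACOR}) is a 2-fibration with 1-categorical fibers. A 1-morphism is coCartesian (resp.\ Cartesian in a slot) if precomposition (resp.\ postcomposition in that slot) with it induces bijections between the sets $\Hom_{\bx}$.
\end{LEMMA}

\begin{proof}
Let $\phi' \in \Hom_{\bx'}(X;Y)$. A representative $(\gamma,\nu,\mu,\Xi)$ has exactly one lift with target $\phi'$, obtained by transporting $Y(\mu) \circ \gamma^*\phi' \circ X(\nu)$ along $\Xi$. A compatible transformation $\gamma \Rightarrow \gamma'$ induces a 2-morphism between two such composites in $\EE(B)$, which lies over its counterpart in $\BB(B)$. By uniqueness of transport, the two lifts have the same source and are connected by this transformation. Thus (\ref{DIACOR}) induces discrete fibrations on $\Hom$-categories. This gives the first claim. The second follows because a square of discrete fibrations which is bijective on fibers is 2-Cartesian.
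\end{proof}

\section{Diagrams of correspondences}

This section sets up the formal structure. It involves no Kan extensions.

\begin{PAR}\label{CLASSICAL}
We use the classical construction to which Theorem~\ref{MAIN1}~a) refers \cite[3.12--3.13]{Hor15b}; see also \cite{DPP}. For a bifibration of multicategories with multi-base-change,
\[ \xi = (g,f) \ \longmapsto\ F_\xi := f^\bullet g_\bullet \]
is a pseudo-functor on multicorrespondences. Its compositors are the base change isomorphisms. A morphism $h: \xi \Rightarrow \xi'$ induces $F_h: F_{\xi'} \to F_\xi$ through the unit $\id \to h^\bullet h_\bullet$.

By (S1) this applies to each $\DD(K)$. Let $\DD(K)^{\cor}$ be the resulting Grothendieck construction. A 1-morphism $X \to Y$ over $\xi$ is a morphism $\phi: F_\xi X \to Y$, and a 2-morphism $\phi \Rightarrow \phi'$ is an $h$ with $\phi' = \phi \circ F_h$. This is strictly functorial in $K$, because restrictions preserve the (co)Cartesian morphisms from which $F$ is built.

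A (multi)morphism $u$ of $\DD(K)$ over $g$ is a 1-morphism of $\DD(K)^{\cor}$ over $(g,\id)$. A 1-ary Cartesian morphism $v: V \to U$ over $f$ also gives a 1-morphism $v^\dagger: U \to V$ over $(\id,f)$, namely $f^\bullet U \cong V$. Both assignments respect composition. Every 1-morphism has the form $w\,v^\dagger u$, with $w$ in a fiber.

A commutative square $v's = tv$ of 1-ary morphisms, with $v$ and $v'$ Cartesian, gives a 2-morphism
\begin{equation}\label{SQUARE}
v'^\dagger\, t \Rightarrow s\, v^\dagger .
\end{equation}
It lies over the map $h$ from the corner of the underlying square to the pullback. Indeed $F_h$ is the exchange morphism of that square, so the condition on a 2-morphism is just $v's=tv$. Two degenerate squares give $\id \Rightarrow vv^\dagger$ and $v^\dagger v \Rightarrow \id$. These satisfy the triangle identities because the underlying maps of correspondences do. Thus $v^\dagger$ is left adjoint to $v$.
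\end{PAR}

\begin{PAR}\label{DICTIONARY}
Let $[I] := {}^{\downarrow\uparrow\downarrow}I$. Its objects are the strings $a \to b \to c$ in $I$, written $(a,b,c)$. A morphism $(a,b,c) \to (a',b',c')$ consists of arrows $a \to a'$, $b' \to b$, $c \to c'$ for which both squares commute. It has {\bf type $k$} if all but the $k$-th of these arrows are identities. The category $\tw{I}$ is defined by omitting $c$.

For $S \in \BB(I)$ let $S(b,c)$ be the apex of $S_{bc}$. We identify $S(b,b)$ with $S(b)$. The compositors give $S(a,c) \cong S(a,b) \times_{S(b)} S(b,c)$. The projections therefore make $S(-,-)$ a functor on $\tw{I}$, and for $a \to b \to c \to d$ we have
\begin{equation}\label{ADM}
S(a,d) \cong S(a,c) \times_{S(b,c)} S(b,d).
\end{equation}

For a 1-morphism $\xi: S \to T$ of $\BB(I)$ let $A(b,c)$ be the apex of the source of its structure 2-morphism at $b \to c$. This is again a functor on $\tw{I}$. In the oplax case, $A(a,d) \to A(b,c)$ is given by $\xi_d S_{ad} \Rightarrow T_{cd}\,\xi_c S_{bc}\,S_{ab}$ followed by the projection to the apex of $\xi_c S_{bc}$. The lax case is symmetric. So $\xi$ is a multicorrespondence $S \leftarrow A \to T$ of diagrams. For $a \to b \to c$ it induces maps
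\begin{equation}\label{LR}
S(a,c) \times_{S(b,c)} A(b,c) \ \xleftarrow{\ l\ }\ A(a,c)\ \xrightarrow{\ r\ }\ A(a,b) \times_{T(a,b)} T(a,c),
\end{equation}
where the left term is a multipullback. By the definition of $A$, all $l$ are invertible in the oplax case, and all $r$ in the lax case. The structure 2-morphism at $a \to c$ is composed of $l$ for $b=c$ and $r$ for $b=a$, one of them inverted.

By pasting these pullbacks, composition of transformations corresponds to point-wise composition of multicorrespondences. Modifications correspond to morphisms of multicorrespondences, which are determined by their components at the objects $(b,b)$. This is the usual dictionary (cf.\ \cite[6.8--6.12]{Hor16}), and it commutes with restriction.
\end{PAR}

\begin{DEF}
Let $\DD[I]_S$ be the fiber of $\DD([I])$ over $(a,b,c) \mapsto S(b,c)$. An object of it is {\bf Cartesian} if it maps the morphisms of type 2 to Cartesian morphisms. It is {\bf coCartesian} if it maps those of type 3 to coCartesian morphisms. It is {\bf biCartesian} if it is both. Restriction along $[\alpha]$ is also written $\alpha^*$.
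\end{DEF}

By \ref{CLASSICAL} and \ref{DICTIONARY}, the assignment $S \mapsto \DD[I]_S$, $\xi \mapsto F_\xi$ is a pseudo-functor on $\BB(I)^{2-\op}$.

\begin{LEMMA}\label{PRESERVE}
$F_\xi$ preserves Cartesian objects if $\xi$ is oplax, and coCartesian objects if $\xi$ is lax.
\end{LEMMA}

\begin{proof}
By (S1), $f^\bullet$ always preserves Cartesian objects and $g_\bullet$ always preserves coCartesian ones. By (H2), $g_\bullet$ preserves Cartesian objects if the maps $l$ are invertible, and $f^\bullet$ preserves coCartesian objects if the maps $r$ are.
\end{proof}

\begin{LEMMA}\label{TWOFUNCT}
Let $\CC(I)$ be the full part on the Cartesian objects of the Grothendieck construction of $S \mapsto \DD[I]_S$ over $\BB(I)$. Then $\CC \to \BB$ is a locally discrete strict morphism of (op)lax pre-2-multiderivators.
\end{LEMMA}

\begin{proof}
Local discreteness and strict functoriality hold by construction. It suffices to lift the data 1.--3.\ of \ref{PRE}, since all coherence equations can be tested in $\BB$.

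1. A transformation $\mu: \alpha \Rightarrow \beta$ of functors $I \to J$ gives a functor $[\Delta_1] \times [I] \to [J]$. An object $X \in \CC(J)$ over $S$ thus gives a diagram of shape $[\Delta_1]$ in $\DD([I])$:
\[ \alpha^*X = X_{000} \xrightarrow{\ u\ } X_{001} \xleftarrow{\ v\ } X_{011} \xrightarrow{\ w\ } X_{111} = \beta^*X. \]
Here $v$ is Cartesian and $w$ lies in a fiber. Put $X(\mu) := w\,v^\dagger u$. It lies over the correspondence with apex $S(\alpha b,\beta c)$, which is $S(\mu)$. This definition commutes with restriction in $I$ and in $J$.

2. If $\mu = \id$, then $u,v,w$ are identities. A composable pair $\mu,\mu'$ gives a diagram of shape $[\Delta_2]$:
\[ \xymatrix@R=14pt{
X_{000} \ar[r] & X_{001} \ar[r] & X_{002} \\
& X_{011} \ar[u] \ar[r] \ar[d] & X_{012} \ar[u] \ar[d] & X_{022} \ar[l] \ar[d] \\
& X_{111} \ar[r] & X_{112} & X_{122} \ar[l] \ar[r] & X_{222}.
} \]
The arrows pointing up or left are Cartesian. The top square and the right square lie over pullbacks, so (\ref{SQUARE}) is invertible for them. The two boundary paths from $X_{000}$ to $X_{222}$ are therefore 2-isomorphic over the isomorphism (\ref{ADM}). They are $X(\mu') \circ X(\mu)$ and $X(\mu'\mu)$.

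3. Factor $\phi: X \to Y$ into three morphisms as in \ref{CLASSICAL}. Each arrow of $[\Delta_1]$ gives a commutative ladder between two restrictions of this factorization. Applying (\ref{SQUARE}) to the middle squares of the ladders, we get
\[ \phi_{001}\,u \Rightarrow u\,\phi_{000}, \qquad \phi_{001}\,v \Rightarrow v\,\phi_{011}, \qquad \phi_{111}\,w = w\,\phi_{011}. \]
The second has a mate $v^\dagger \phi_{001} \Rightarrow \phi_{011} v^\dagger$. Together they give
\[ \beta^*\phi \circ X(\mu) \ \Longleftarrow\ w\,v^\dagger \phi_{001}\,u \ \Longrightarrow\ Y(\mu) \circ \alpha^*\phi . \]
On apexes these are the maps $l$ and $r$ of (\ref{LR}) with source $A(\alpha b,\beta c)$. One of them is invertible, and inverting it gives the required lift.
\end{proof}

\section{Relative coCartesian projectors}

\begin{PAR}\label{RELATIVE}
Fix an arbitrary functor $\beta: I \to J$ in $\Dia$ and $S \in \BB(J)$. Put
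\[ [I/J] := I \times_J [J]. \]
Its objects $(i,b,c)$ consist of $i \in I$ and a string $\beta i \to b \to c$ in $J$. Thus $[I/I]=[I]$ and $[I/\cdot\,]=I$. There is a functor
\[ q: [I] \to [I/J], \qquad (x,y,z) \mapsto (x,\beta y,\beta z). \]
Let $\DD[I/J]_S$ be the fiber over $(i,b,c) \mapsto S(b,c)$. Its Cartesian, coCartesian and biCartesian objects are defined as before.

A morphism in $\DD[I/J]_S$ is a {\bf weak equivalence} if it is invertible at all $(i,\beta i,\beta i)$, where both arrows are identities. A weak equivalence between biCartesian objects is invertible. This follows from (Der2) and the morphisms $(i,\beta i,\beta i) \to (i,\beta i,c) \leftarrow (i,b,c)$, which have types 3 and 2.
\end{PAR}

\begin{LEMMA}\label{OPFIB}
If $I' \to I$ is an opfibration, then left Kan extension along the opfibration $[I'/J] \to [I/J]$ preserves biCartesian objects.
\end{LEMMA}

\begin{proof}
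Over a morphism $(i,b,c) \to (i,b',c')$ of type 2 or 3 the opfibration is the projection $I'_i \times \Delta_1 \to \Delta_1$. By (S2), the transition morphism of the Kan extension of $X$ is the homotopy colimit over $I'_i$ of $X(-,b,c) \to X(-,b',c')$. The latter is Cartesian, resp.\ coCartesian, over a constant morphism $h$. Both $h^\bullet$ and $h_\bullet$ commute with homotopy colimits.
\end{proof}

\begin{PROP}\label{KEY}
In the situation of \ref{RELATIVE}:
\begin{enumerate}
\item Every Cartesian $Y \in \DD[I/J]_S$ receives a natural weak equivalence $\nu_Y: PY \to Y$ from a biCartesian object.
\item If $X \in \DD[I/J]_S$ is coCartesian, then $\Hom(X,-)$ maps weak equivalences between Cartesian objects to bijections.
\item The functor $q^*: \DD[I/J]_S^{\bicart} \to \DD[I]_{\beta^*S}^{\bicart}$ is an equivalence.
\end{enumerate}
In particular, $P$ is right adjoint to the inclusion of the biCartesian objects into the Cartesian ones.
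\end{PROP}

\begin{proof}
{\em Step 1: the formula.} The last projection $[I] \to I$ is an opfibration, and through it $[I]$ lies over $J$. The objects of $[[I]/J]$ consist of strings $x \to y \to z$ in $I$ and $\beta z \to b \to c$ in $J$. We have four functors $[[I]/J] \to [I/J]$, connected by transformations of types 3, 2 and 1:
\begin{equation}\label{ZIGZAG}
\underbrace{(x,\beta y,\beta z)}_{p_1} \longrightarrow \underbrace{(x,\beta y,c)}_{p_2} \longleftarrow \underbrace{(x,b,c)}_{p_3} \longrightarrow \underbrace{(z,b,c)}_{p}.
\end{equation}
Here $p$ is an opfibration, and $p_1 = q \circ \pr$ for the projection $\pr: [[I]/J] \to [I]$. The first two transformations lie over
\[ S(\beta y,\beta z) \xleftarrow{\ g\ } S(\beta y,c) \xrightarrow{\ f\ } S(b,c), \]
and the third lies over an identity. Define
\[ L := p_!\, f^\bullet g_\bullet \pr^*: \ \DD[I]_{\beta^*S} \to \DD[I/J]_S, \qquad P := L\,q^*, \qquad R := p_!\, f^\bullet p_2^*. \]
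Every object $g_\bullet \pr^*X$ is invertible along the morphisms changing only $b$, and coCartesian along those changing only $c$. Hence $f^\bullet g_\bullet \pr^*X$ is Cartesian, and by (\ref{ADM}) and (H2) it is coCartesian. By Lemma~\ref{OPFIB}, all values of $L$ are biCartesian.

{\em Step 2: the morphism $p_!\,p_3^*Y \to Y$ is invertible for all $Y$.} The fiber of $p$ over $(z,b,c)$ is $\tw{K}$ with $K = I{\downarrow}z$. Let $\pi: \tw{K} \to K$ be the first projection, and put $Y' = Y(-,b,c) \in \DD_{S(b,c)}(K)$. At $(z,b,c)$ our morphism is
\[ \hocolim_K \pi_!\pi^*Y' \to \hocolim_K Y' \to Y'(\id_z). \]
The second map is invertible because $\id_z$ is final. The functor $\pi$ is a fibration whose fibers $(k{\downarrow}K)^{\op}$ have final objects. The constant diagram functors of these fibers are thus fully faithful, so $\id \to \pi_*\pi^*$ is invertible by (S2). Hence $\pi^*$ is fully faithful, and the first map is invertible too.

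{\em Step 3: conclusion.} By Step 2, the zigzag (\ref{ZIGZAG}) gives natural morphisms
\[ PY \xrightarrow{\ \lambda_Y\ } RY \xleftarrow{\ \rho_Y\ } Y \]
for all $Y \in \DD[I/J]_S$. They are induced by $g_\bullet p_1^*Y \to p_2^*Y$ and $p_3^*Y \to f^\bullet p_2^*Y$. Thus $\lambda_Y$ is invertible if $Y$ is coCartesian, and $\rho_Y$ is invertible if $Y$ is Cartesian. Moreover $\lambda_Y$ is always a weak equivalence, because $p_1 \Rightarrow p_2$ is the identity on the fiber of $p$ over $(z,\beta z,\beta z)$. This proves 1.\ with $\nu_Y := \rho_Y^{-1}\lambda_Y$.

Let $\phi: X \to Y$ be a morphism from a coCartesian to a Cartesian object, and put $\eta_X := \lambda_X^{-1}\rho_X: X \to PX$. Naturality of $\lambda$ and $\rho$ gives
\begin{equation}\label{RETRACT}
\nu_Y \circ P\phi \circ \eta_X \ =\ \rho_Y^{-1} \circ R\phi \circ \rho_X \ =\ \phi .
\end{equation}
As a functor on Cartesian objects, $\Hom(X,-)$ is therefore a retract of $\Hom(X,P-)$. By 1., $P$ maps a weak equivalence between Cartesian objects to a weak equivalence between biCartesian objects, that is, to an isomorphism. This proves 2.

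Finally, let $P'$ be the functor $P$ formed for $\id_I$ and $\beta^*S$. Pulling back $p$, $\pr$, $g$ and $f$ along $q$ gives exactly the data defining $P'$. So (S1) and (S2) give $q^*L \cong P'$, while $L\,q^* = P$. On biCartesian objects both $P$ and $P'$ are isomorphic to the identity, by 1. This proves 3.
\end{proof}

\section{Construction}

In this section $\BB = \SSS^{\cor,G,\oplax}$.

\begin{PAR}\label{DEFE}
A functor with a fully faithful adjoint is, up to equivalence, the localization at the morphisms it inverts \cite[I.1.3]{GZ}. By Proposition~\ref{KEY} we thus have an equivalence
\begin{equation}\label{LOC}
\DD[I]_S^{\bicart} \ \xrightarrow{\ \sim\ }\ \DD[I]_S^{\cart}[\mathcal{W}^{-1}],
\end{equation}
where $\mathcal{W}$ is the class of weak equivalences.

The functors $F_\xi$ and the restrictions preserve Cartesian objects (Lemma~\ref{PRESERVE}) and weak equivalences (S1). Localization commutes with finite products, and natural transformations descend uniquely to localizations. So the right hand side of (\ref{LOC}) is a pseudo-functor of $S \in \BB(I)^{2-\op}$, compatibly with restriction.

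Its Grothendieck construction is locally discrete over $\BB$ and inherits the data of Lemma~\ref{TWOFUNCT}. Only item 3.\ of \ref{PRE} needs a comment. Every 1-morphism is a composite of 1-morphisms of $\CC$ and inverses of weak equivalences. The existence of the lift in item 3.\ is stable under composition. For a morphism in a fiber it means that a square commutes, and this passes to inverses.

We define $\EE$ to be the full part on the biCartesian objects of this Grothendieck construction. By (\ref{LOC}),
\[ \EE(I)_S = \DD[I]_S^{\bicart}. \]
Moreover $\EE(I) \to \BB(I)$ is a 1-opfibration, and its push-forwards $\xi_\bullet \cong PF_\xi$ commute with restriction.
\end{PAR}

\begin{LEMMA}\label{KAN}
Let $\beta: I \to J$ be an opfibration and $S \in \BB(J)$. Then $\beta^*: \EE(J)_S \to \EE(I)_{\beta^*S}$ has a left adjoint $\beta_!$. It commutes with pulling back $\beta$ along any $J' \to J$. It also commutes with $\xi_\bullet$ in each slot, for every 1-morphism $\xi$ of $\BB(J)$.
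\end{LEMMA}

\begin{proof}
The functor $\beta^*$ factors as
\[ \DD[J/J]_S^{\bicart} \longrightarrow \DD[I/J]_S^{\bicart} \xrightarrow{\ q^*\ } \DD[I]^{\bicart}_{\beta^*S}. \]
The first functor has a left adjoint by Lemma~\ref{OPFIB}, and the second is an equivalence. For $I' = I \times_J J'$ we have $[I'/J'] = [I/J] \times_{[J]} [J']$, compatibly with $q$. So the second claim follows from (S2).

Isomorphisms in $\EE(J)_T$ are detected at the objects of $J$. Hence the second claim reduces the third to $J = \cdot\,$. In that case the equivalences $q^*: \DD_S(I) \to \EE(I)_{\beta^*S}$ identify $\xi_\bullet$ with $f^\bullet g_\bullet$, and (S2) applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN1}]
(Der1) holds because $I \mapsto [I]$ preserves coproducts. (Der2) holds for 2-morphisms by local discreteness. Let $\phi: X \to Y$ be a 1-morphism whose underlying diagram is an equivalence. Its image $\xi$ is an equivalence in $\BB(I)$, hence pseudo-natural. So $F_\xi X$ is biCartesian by Lemma~\ref{PRESERVE}. The components of $\phi$ are equivalences, so $F_\xi X \to Y$ is a weak equivalence, hence invertible. Thus $\phi$ is an equivalence.

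By Lemma~\ref{CRITERION} it remains to find coCartesian lifts for (\ref{DIACOR}). Given $\bx = (B,\alpha,\beta,\xi)$ with $\beta: B \to J$, and objects $X$ over its sources, put $U := \xi_\bullet \alpha^*X$ and $Y := \beta_!U$. The unit $U \to \beta^*Y$ is an element of $\Hom_{\bx}(X;Y)$. Let $\by = (B',\alpha',\beta',\xi')$ be composable with $\bx$ in the slot $j$, and let $\pr_1, \pr_2$ be the projections of $B \times_J B'$. We omit the other arguments of $\by$ from the notation. Lemma~\ref{KAN} gives
\begin{align*}
\Hom_{\by}(Y;Z) &\cong \Hom\big(\xi'_\bullet\, \alpha_j'^*\beta_!U,\ \beta'^*Z\big) \\
&\cong \Hom\big(\pr_{2,!}(\pr_2^*\xi')_\bullet \pr_1^*U,\ \beta'^*Z\big) \ \cong\ \Hom_{\by \circ_j \bx}(X;Z).
\end{align*}
The exchange isomorphism used here is adjoint to the image of the unit under $(\pr_2^*\xi')_\bullet\pr_1^*$. So the bijection is composition with our lift, which is therefore coCartesian.

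Property a) holds by construction, because $[\,\cdot\,] = \cdot\,$.

For b), let $S \in \BB(J)$. We have $[(J \times K)/J] = [J] \times K$. So $q^*$ identifies the fiber $\EE_{J,S}: K \mapsto \EE(J \times K)_S$ with the full sub-pre-derivator of $\DD_{[J],S}$ on the biCartesian objects. This respects natural transformations $\mu$ in the variable $K$: for an object $q^*X$, the morphisms $u, v$ in Lemma~\ref{TWOFUNCT} are identities, and $w = q^*(X(\mu))$. For $J = \cdot$ we get $\EE_S \cong \DD_S$.

Let $\gamma: K \to K'$ be any functor, and consider the Kan extensions of $\DD_{[J],S}$. For a 1-ary morphism $h$ of $\mathcal{S}$, both $h_\bullet$ and $h^\bullet$ commute with left Kan extensions, and $h^\bullet$ commutes with right ones. By (S3), $\gamma_!$ thus preserves biCartesian objects and $\gamma_*$ preserves Cartesian ones. So in $\EE_{J,S}$ the functor $\gamma^*$ has the adjoints $\gamma_!$ and $P\gamma_*$.

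The evaluations $\EE_{J,S} \to \DD_{S(j)}$ at the objects $(j,j,j)$ are jointly conservative. They commute with both adjoints, because $\nu$ is a weak equivalence. Hence Kan's formulas pass from the $\DD_{S(j)}$ to $\EE_{J,S}$. So do the existence of a zero object and the coincidence of Cartesian with coCartesian squares.\footnote{If strongness is counted as part of stability, the hypothesis is that $\DD$ has stable fibers in the sense of \cite[4.4]{Hor16}, as in the proof given there. Then $\EE_{J,S}$ is strong as well, being a full sub-pre-derivator of $\DD_{[J],S}$ defined by a point-wise condition.}
\end{proof}

\section{The lax extension}

We now assume the hypotheses of Theorem~\ref{MAIN2}, and put $\BB = \SSS^{\cor,G,\lax}$.

\begin{PAR}\label{DEFEPRIME}
Let $\EE' \subset \CC$ be the full part on the biCartesian objects, with $\CC$ as in Lemma~\ref{TWOFUNCT}. If $\xi$ is pseudo-natural, then $F_\xi$ preserves biCartesian objects. By (\ref{LOC}), $\EE'$ and $\EE$ therefore have the same restriction to $\SSS^{\cor}$. Axioms (Der1) and (Der2) hold for $\EE'$ with the same proof as for $\EE$.
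\end{PAR}

\begin{PAR}\label{BROWN}
The new hypotheses are needed only to see that $f^\bullet: \DD(K)_A \to \DD(K)_T$ has a right adjoint, for each morphism $f$ of diagrams. By (S2) it comes from a morphism of stable derivators preserving homotopy colimits. So it is exact \cite[Section 4]{Gro13} and preserves coproducts. The evaluations $k^*$ are jointly conservative and preserve coproducts. Hence the images of perfect generators under the functors $k_!$ perfectly generate $\DD(K)_A$. By Brown representability \cite[Theorem A]{Kra02}, an exact functor which preserves coproducts and has a perfectly generated source has a right adjoint.
\end{PAR}

\begin{PAR}\label{RESTRICT}
Let $\iota: K_0 \subset K$ be a full subcategory and $X,Y \in \DD(K)_S$. The restriction $\Hom(X,Y) \to \Hom(\iota^*X,\iota^*Y)$ is bijective in two cases:
\begin{enumerate}
\item $K_0$ is coreflective, and $X$ is coCartesian along the counits;
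\item $K_0$ is reflective, and $Y$ is Cartesian along the units.
\end{enumerate}
Indeed, an adjunction $\iota \dashv \tau$ gives $\tau^* \dashv \iota^*$ on the total categories. So $\Hom(\iota^*X,\iota^*Y)$ is the set of morphisms $\tau^*\iota^*X \to Y$ over the counit, and $\tau^*\iota^*X \to X$ is coCartesian. The second case is dual.
\end{PAR}

\begin{PAR}
Fix a 1-morphism $\by = (B,\alpha,\beta,\xi)$ of $\Dia^{\cor}(\BB^{2-\op})$ and a slot $j$, with source $(J,S)$ in that slot. Fix objects $Y_k$ over the other sources and $Z$ over the target. The functor
\[ \Phi := F_\xi(\alpha_1^*Y_1,\dots,\alpha_j^*-,\dots,\alpha_n^*Y_n), \]
defined on all of $\DD[J]_S$, has a right adjoint, by \ref{BROWN} and because $\DD$ is right fibered. Let $G$ be the value of this adjoint at $\beta^*Z$.

For $\gamma: K \to J$ define $\Phi_K$ and $G_K$ in the same way, with $K \times_J B \to K$ in place of $\alpha_j: B \to J$. Restricting the counit gives morphisms $\gamma^*G \to G_K$, which are transitive in $\gamma$.
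\end{PAR}

\begin{LEMMA}\label{RIGHT}
Each $G_K$ is Cartesian, and $\gamma^*G \to G_K$ is a weak equivalence.
\end{LEMMA}

\begin{proof}
The data over $K$ are of the same kind as those over $J$. It therefore suffices to show that $G$ is Cartesian and that $G(a,a,a) \to G_{\{a\}}$ is invertible for $a \in J$.

Let $t = (a,b,c) \in [J]$ and $V \in \DD(\cdot)_{S(b,c)}$. Let $\widetilde{V}$ be the object on $t{\downarrow}[J]$ which has the value $V$ at $\id_t$ and is coCartesian along all morphisms. On $M := (t{\downarrow}[J]) \times_{[J]} [B]$ put $N := F_\xi(Y_1,\dots,\widetilde{V},\dots,Y_n)$, restrictions being understood. Apply \ref{RESTRICT} to $\{\id_t\} \subset t{\downarrow}[J]$, and (S2) to the opfibration $t{\downarrow}[J] \to [J]$. This gives
\begin{equation}\label{VALUE}
\Hom(V,G(t)) \cong \Hom(N,Z|_M).
\end{equation}
The bijection extends a morphism to $\widetilde{V}$, applies $F_\xi$, and composes with the counit.

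An object of $M$ is a string $x \to y \to z$ in $B$ with compatible arrows $a \to \alpha_jx$, $\alpha_jy \to b$ and $c \to \alpha_jz$. Let $x_0 \to x$ be an $\alpha$-Cartesian arrow lying over $a \to \alpha_jx$ in the slot $j$, and over identities in the other slots. Define $y_0 \to y$ and $z_0 \to z$ likewise. Let $M_1 \subset M$ be the full subcategory where $a \to \alpha_jx$ is an identity. Let $M_2 \subset M_1$ be the one where $\alpha_jx \to \alpha_jy$ is also an identity. The universal property of Cartesian arrows shows:
\begin{itemize}
\item $M_1$ is coreflective in $M$, with counit $(x_0,y,z) \to (x,y,z)$. It has type 1 and is inverted by $\widetilde{V}$ and the $Y_k$, hence by $N$.
\item $M_2$ is reflective in $M_1$, with unit $(x,y,z) \to (x,y_0,z)$. It has type 2, so $Z$ is Cartesian along it.
\end{itemize}
By \ref{RESTRICT} we may replace $M$ by $M_2$ in (\ref{VALUE}).

Consider the type 2 morphism $t \to t' = (a,a,c)$, and let $V'$ be the push-forward of $V$ along it. The induced functor $t'{\downarrow}[J] \to t{\downarrow}[J]$ identifies the pairs $(M_2,N|_{M_2})$ formed for $(t',V')$ and for $(t,V)$. Indeed, on $M_2$ the arrow $\alpha_jy \to b$ is forced to be the given $a \to b$. Hence $\Hom(V,G(t)) \to \Hom(V',G(t'))$ is bijective for all $V$. This means that $G(t) \to G(t')$ is Cartesian. By cancellation, $G$ is Cartesian along all morphisms of type 2.

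Now let $t = (a,a,a)$, and let $B_a$ be the fiber of $\alpha_j$ over $a$. Then $[B_a]$ is coreflective in $M_2$, with counit $(x,y,z_0) \to (x,y,z)$. It has type 3. Since $\xi$ is lax, $N$ is coCartesian along it, as in Lemma~\ref{PRESERVE}. So $M$ may be replaced by $[B_a]$, and (\ref{VALUE}) becomes $\Hom(V,G(a,a,a)) \cong \Hom(V,G_{\{a\}})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN2}]
Put $H := PG$. The composite $\Phi H \to \Phi G \to \beta^*Z$ is a lift of $\by$. We show that it is Cartesian in the slot $j$.

Let $\bx = (K,\alpha',\gamma,\xi')$ have target $(J,S)$, and let $X$ be objects over its sources. By Lemma~\ref{PRESERVE}, $U := F_{\xi'}\alpha'^*X$ is coCartesian. By Lemma~\ref{RIGHT}, $\gamma^*H \to G_K$ is a weak equivalence between Cartesian objects. Proposition~\ref{KEY}, 2.\ gives
\[ \Hom_{\bx}(X;H) = \Hom(U,\gamma^*H) \cong \Hom(U,G_K) \cong \Hom(\Phi_KU,Z) \cong \Hom_{\by \circ_j \bx}(X;Z), \]
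where the $Y_k$ and the restriction of $Z$ are omitted from the notation. By the definition of $\gamma^*G \to G_K$, this bijection is composition with our lift. By Lemma~\ref{CRITERION}, $\EE'$ is a lax right fibered multiderivator.

The criterion of Lemma~\ref{CRITERION} involves only the sets $\Hom_{\bx}$. So the coCartesian lifts for $\EE$ and the Cartesian lifts for $\EE'$ remain so in their common restriction to $\SSS^{\cor}$. That restriction is therefore left and right fibered.
\end{proof}

\begin{BEM}
Lemma~\ref{RIGHT} uses that $\alpha$ is a fibration, as the definition in \ref{DEFFIB} provides. The argument for the lax extension in \cite{Hor16} goes instead through a list of axioms. The first of these asks that $\EE'(I) \to \BB(I)$ be itself a 1-fibration. We do not claim this, and with several arguments it can fail.

Take finite sets for $\mathcal{S}$, families of complexes over a field $k$ for $\DD$, and $I = \Delta_1$. Let $S$ and $T$ be the correspondences from a point to a point whose apexes are a point and $\emptyset$. Objects over $S$ are arrows $Z_0 \to Z_1$, and objects over $T$ are pairs $(Z_0,Z_1)$. There is a lax morphism $\xi: S \to T$ with identity components, and pull-back along it keeps $Z_0$ and $Z_1$. It commutes with the tensor actions of $S$ on $S$ and on $T$. In a 1-fibration, $\xi^\bullet$ would therefore commute with $\mathcal{HOM}(X,-)$ for $X = (0 \to k)$. But the component of $\mathcal{HOM}(X,Z)$ at $0$ is $Z_1$ over $S$, and zero over $T$.
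\end{BEM}

\end{document}
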